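\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[mathscr]{eucal}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\symS}{\mathbb{S}}
\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\cQ}{\mathscr{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\lap}{\lessapprox}
\newcommand{\gap}{\gtrapprox}

\title[Log-concavity in all degrees]{Log-concavity of the characteristic polynomial of $\overline{\mathcal M}_{0,n}$ in all degrees}
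\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The characteristic polynomial of $\Mbar_{0,n}$ sorts the traces of permutations on the cohomology by the degree $k$ and by the number $\ell$ of cycles. Choi, Kiem and Lee proved that it is log-concave in both indices when $k$ and $n-\ell$ are fixed and $n$ is large. We prove both log-concavities for all $k$ and all $\ell\ge(\log n)^C$. For large $n$ this confirms their conjecture on degree log-concavity, with a much smaller threshold than the predicted $\sqrt n+2$. For the action of $\symS_n$ on $\Mbar_{0,n+1}$, our threshold is optimal up to the value of $C$. We also disprove their two conjectures on length log-concavity.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In \cite{CKL3}, Choi, Kiem and Lee attached a \emph{characteristic polynomial} to each representation of the symmetric group $\symS_n$. They conjectured several log-concavity properties of this polynomial for the cohomology of the moduli space $\Mbar_{0,n}$ of stable pointed rational curves. In this paper, we show that its coefficients are log-concave once the number of cycles exceeds a power of $\log n$, and that log-concavity breaks down when there are few cycles.

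\subsection{Characteristic polynomials and the log-concavity conjecture}
Let
\[\cP^\ell_{n,k}=\frac1{n!}\sum_{\sigma}\mathrm{Tr}\big(\sigma\,|\,H^{2k}(\Mbar_{0,n})\big),\qquad
\cQ^\ell_{n,k}=\frac1{n!}\sum_{\sigma}\mathrm{Tr}\big(\sigma\,|\,H^{2k}(\Mbar_{0,n+1})\big),\]
where $\sigma$ runs over the elements of $\symS_n$ with $\ell$ cycles and acts on the first $n$ markings. The index $k$ is called the \emph{degree} and $\ell$ the \emph{length}. Throughout, the pair $(F,a)$ stands for either $(\cQ,1)$ or $(\cP,2)$. The characteristic polynomial is
\[F_n(m,t)=\sum_\ell F_n^\ell(t)m^\ell=\sum_{\ell=1}^n\sum_{k=0}^{n-1-a}F^\ell_{n,k}m^\ell t^k.\]
On the basis of computations for $n\le72$, \cite[Conjecture~5.14]{CKL3} predicts that
\begin{enumerate}
\item[(C1)] $\{F_n^\ell(1)\}_\ell$ is log-concave;
\item[(C2)] $\{F^\ell_{n,k}\}_\ell$ is log-concave at each $\ell>2$, for every $k$;
\item[(C3)] the coefficients of $F_n(1,t)$ are log-concave;
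\item[(C4)] $\{F^\ell_{n,k}\}_k$ is log-concave for every $\ell\ge\sqrt n+2$.
\end{enumerate}

The inequalities in (C2) and (C4) were proved for fixed $k$, fixed $n-\ell$ and large $n$ in \cite[Corollaries~1.6 and 1.7]{CKL3}, extending the work of Aluffi, Chen and Marcolli \cite{ACM} on the Betti numbers, which form the case $\ell=n$. More is now known in that case. Choi and Kiem treated the central degrees by local limit theorems \cite{CK1,CK2}, and B\'erczi and Kiem \cite{BK} proved that the Poincar\'e polynomial is real-rooted, which gives (C4) for $\ell=n$. We deal with (C1), (C2) and (C4), and do not consider (C3).

\subsection{Asymptotic formulas and log-concavity}
Our main result is the following.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, for $n\ge3$, $(\log n)^C\le\ell\le n$ and $0\le k\le n-1-a$,
\begin{enumerate}
\item $(F^\ell_{n,k})^2>F^\ell_{n,k-1}F^\ell_{n,k+1}$,
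\item $(F^\ell_{n,k})^2>F^{\ell-1}_{n,k}F^{\ell+1}_{n,k}$,
\item $F^\ell_n(1)^2>F^{\ell-1}_n(1)F^{\ell+1}_n(1)$.
\end{enumerate}
In particular, \textup{(C4)} holds for all sufficiently large $n$.
\end{theorem}

One ingredient is a uniform version of \cite[Theorem~1.5]{CKL3}, where $k$ and $n-\ell$ are fixed. Let $c(n,\ell)$ be the number of permutations in $\symS_n$ with $\ell$ cycles.

\begin{theorem}\label{thm:asymp}
Uniformly for $k\ge0$ and $6(k+1)\log n\le\ell\le n$,
\[F^\ell_{n,k}=\frac{(k+1)^{k-a}}{k!}\cdot\frac{(k+1)^\ell c(n,\ell)}{n!}\Big(1+O\big(n^6e^{-\ell/(k+1)}\big)\Big).\]
\end{theorem}

\subsection{Failure in small lengths}
In Theorem~\ref{thm:main}, the lower bound for $\ell$ has to grow with $n$.

\begin{theorem}\label{thm:length}
For every $\ell_0$ there are $\ell_1$ and infinitely many $n$ with the following property. The sequence $\{F^\ell_n(1)\}_\ell$ fails to be log-concave at some $\ell$ with $\ell_0<\ell<\ell_1$, and so does $\{F^\ell_{n,k}\}_\ell$ for some $k$. In particular, \textup{(C1)} and \textup{(C2)} are false for both $\cP$ and $\cQ$.
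\end{theorem}

\begin{theorem}\label{thm:degree}
For every sufficiently large $\ell$ there is an $n$ with $e^{10\ell}<n\le e^{90\ell}$ such that $\{\cQ^\ell_{n,k}\}_k$ is not log-concave.
\end{theorem}

Thus the threshold for the degree log-concavity of $\cQ$ lies between $\frac1{90}\log n$ and $(\log n)^C$. We do not compute $C$, so (C4) remains open for finitely many $n$. The counterexamples are not explicit. A comparable arithmetic failure, out of reach of small computations, was found by Starr for the D'Arcais polynomials (see \cite{CHS}).

\subsection{Methods}
Lagrange inversion turns the recursion of \cite{CKL2,CKL3} into a positive formula (\S\ref{s:rec}). At a saddle point, it expresses $F^\ell_{n,k}$ as a weighted Green function of a random walk on $\Z^4$. The walk comes from the decomposition of a tree along the fixed subtree of an automorphism, as in \cite{PS}. Green functions of fixed walks with drift were studied in \cite{NS}, and the passage from local limit estimates to log-concavity is familiar from \cite{OR}.

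Here the walk varies with $(n,\ell,k)$ and may be nearly periodic: when $\ell$ is small, almost all the relevant cycle lengths share a large divisor. The reason is that they are weighted by their ordered factorizations, as in Kalm\'ar's problem. Lemma~\ref{l:modulus} finds the right common divisor by a path argument in the spirit of \cite{JS}. The same arithmetic, together with a theorem of Evertse \cite{Eve}, gives Theorem~\ref{thm:length}.

\medskip

From now on, $c$ and $C$ denote positive constants which may change from line to line. We write $f\preceq g$ if $g-f$ has nonnegative coefficients.

\section{Recursive formulas and positivity}\label{s:rec}
In this section, we recall the recursion and solve it by a series with nonnegative terms.

\subsection{The recursion}
Let $F=\sum_{n\ge0}F_nq^n$, with $F_0=1$, $F_1=m$ and $F_2=m(m+1)/2$. Write $f^{[i]}=f(m,q^i,t^i)$. Let $w_r(t)=t+\dots+t^{r-2}$, which is zero for $r\le2$, and let $z_\lambda$ be the order of the centralizer of a permutation of cycle type $\lambda$. By \cite[Theorem~1.1]{CKL3}, there is a series $y$ (denoted there by $\cQ^+$) such that
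\begin{gather}
y=mq+\sum_\lambda w_{|\lambda|}(t)z_\lambda^{-1}\prod_iy^{[\lambda_i]},\qquad \cQ=\exp\sum_{i\ge1}\frac{y^{[i]}}i,\label{eq:y}\\
(1+t)\cP=(1+t+mqt)\cQ-\tfrac t2\big(\cQ^2-\cQ^{[2]}\big).\label{eq:PQ}
\end{gather}
The formulas \eqref{eq:y} also hold for the Frobenius characteristics, with the power sum $\mathsf p_i$ in place of $mq^i$ \cite[Theorem~4.7 and Corollary~4.9]{CKL2}.

Starting from $0$, the iterates of the first formula increase coefficientwise to its unique solution $y$. Every monomial of $y$ has $\deg_t<\deg_q$. Since $w_r(1/t)=t^{1-r}w_r(t)$, uniqueness gives
\begin{equation}\label{eq:dual}y(m,qt,1/t)=t\,y(m,q,t).\end{equation}
The coefficient of $mq^J$ in $y$ is the following sum over ordered factorizations:
\begin{equation}\label{eq:g}
g_J(t)=\sum_{r_1\cdots r_\nu=J,\ r_i\ge3}\ \prod_{i=1}^\nu\frac{w_{r_i}(t^{r_1\cdots r_{i-1}})}{r_i}.
\end{equation}
Its growth is governed by the number $\alpha$ for which
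\[\varpi(r)=(1-2/r)\,r^{-\alpha}\qquad(r\ge3)\]
is a probability distribution. Equivalently $\zeta(\alpha)=2\zeta(\alpha+1)$, and $1.4<\alpha<1.5$.

\subsection{A positive formula}
Let $u$ be a new variable. Put $p_1=u+mq$ and $p_i=y^{[i]}$ for $i\ge2$, and define
\[h_r=\sum_{\lambda\vdash r}z_\lambda^{-1}p_\lambda,\quad H=\sum_{r\ge0}h_r=\exp\sum_i\frac{p_i}i,\quad \Phi=\sum_rw_r(t)h_r,\quad E=H|_{u=0}.\]
Then $Z=y-mq$ satisfies $Z=\Phi(Z)$ and $\cQ=H(Z)$. Let $w_r^\flat=t^{r-3}+t^{r-5}+\cdots$, where only positive exponents are kept. Put $E_1=E$ and $E_2=E\big(1+\sum_rw_r^\flat h_r|_{u=0}\big)$, so that $E\preceq E_a\preceq H(1+\Phi)$.

\begin{proposition}\label{p:lagrange}
We have $\displaystyle F=E_a+\sum_{s\ge a}\frac{(s-a)!}{s!}\,[u^{s-a}]\,H\Phi^s$. In particular, $F\succeq E$.
\end{proposition}
\begin{proof}
Since $t$ divides $\Phi$, Lagrange inversion gives
\[G(Z)=G(0)+\sum_{s\ge1}\frac1s[u^{s-1}]G'\Phi^s\]
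for any series $G(u)$. The choice $G=H$ proves the formula for $\cQ$.

For $\cP$, let $V=u-\Phi$. From $h_r'=h_{r-1}$ we get $\Phi'-t\Phi=t(H-1-u-mq)$, that is, $1+t+mqt-tH=V'-tV$. Hence
\[G=(1+t+mqt)H-\tfrac t2(H^2-\cQ^{[2]})-HV\]
satisfies $G'=(1+t)H(\Phi-u)$. Also $G(Z)=(1+t)\cP$ by \eqref{eq:PQ}. The Lagrange sum is therefore $(1+t)\sum_{s\ge2}(\frac1{s-1}-\frac1s)[u^{s-2}]H\Phi^s$. At $u=0$ we have $\cQ^{[2]}=E\sum_r(-1)^rh_r$ and $h_1=mq$, so
\[G(0)=E\Big(1+t+\sum_rw_rh_r-t\sum_{r\ge3\text{ odd}}h_r\Big)=(1+t)E_2.\qedhere\]
\end{proof}

\section{Convergence of the generating series}\label{s:conv}
In this section, we give uniform estimates for the domain of convergence of $y$.

\subsection{Admissible points}
A point $(m,q,t)$ with positive coordinates is \emph{admissible} if $y$ converges there. Assume $t\le1$ and put $\tau=-\log t$. For real $s\ge1$, let
\[Y(s)=y(m,q^s,t^s),\qquad Z(s)=Y(s)-mq^s,\qquad L(s)=\sum_{i\ge1}Y(is)/i.\]
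Then \eqref{eq:y} reads $Y(s)=mq^s+\cT_s(Y)$, where
\[\cT_s(Y)=\sum_{b\ge1}\frac1{b!}\sum_{r_1,\dots,r_b\ge1}w_{r_1+\dots+r_b}(t^s)\prod_{i=1}^b\frac{Y(r_is)}{r_i}.\]
A nonnegative sequence $\bar Y$ with $\bar Y(s)\ge mq^s+\cT_s(\bar Y)$ for all integers $s\ge s_0$ is called a \emph{supersolution}. By iteration, it satisfies $Y(s)\le\bar Y(s)$ for those $s$. Since $w_{r+r'}\le w_r+w_{r'}+2t$, every nonnegative sequence $Y$, with its associated $L$, satisfies
\begin{equation}\label{eq:T}
\cT_s(Y)\le e^{L(s)}\Big(\sum_r\frac{w_r(t^s)}rY(rs)+t^sL(s)^2\Big).
\end{equation}

At an admissible point, $t^s\sum_{b\ge3}L(s)^b/b!\le Z(s)\le L(s)$ and $Z(s)$ is finite. Hence $L(s)$ is finite, $q<1$, and
\begin{equation}\label{eq:L}t^se^{L(s)}\le(1+L(s))^2,\qquad L(s)\le C(1+\tau s).\end{equation}
For $s'\ge s$ we also have $Y(s')\le q^{s'-s}Y(s)$ and $Z(s')\le(q^3t)^{s'-s}Z(s)$.

Define scales $1\le K\le N$ by
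\[1/N=\min(1,-\log q),\qquad 1/K=\min(1,-\log qt).\]
If $1\le i\le r$, then $t^{is}q^{rs-1}\le e\cdot e^{-is/2K}e^{-r/2N}$. Summing over $i$ and $r$ gives
\begin{equation}\label{eq:source}
\sum_{r\ge1}\frac{w_r(t^s)+t^s}{r}\,q^{rs-1}\le C(K/s)^\beta\log 2N\qquad(1\le\beta\le2).
\end{equation}

\begin{lemma}\label{l:small}
There is an absolute $c>0$ with the following property. Let $q<1$, $t\le1$ and $\alpha<\beta\le2$. If $mqK^\beta\log2N\le c(\beta-\alpha)^2$, then $(m,q,t)$ is admissible and $L(1)\le1$. In particular,
\begin{equation}\label{eq:test}\cQ(c\epsilon^3,e^{-\epsilon},1)\le e\qquad(0<\epsilon\le1).\end{equation}
\end{lemma}
\begin{proof}
Let $\eta=\sqrt c\,(\beta-\alpha)$ and $\bar Y(s)=mq^s+\eta s^{-\beta}$. The associated $\bar L$ satisfies $\bar L(s)\le C\eta$, and $t^s\bar L(s)\le C\eta s^{-\beta}$ by \eqref{eq:source}. Also $\sum_{r\ge3}(1-2/r)r^{-\beta}\le3^{\alpha-\beta}$. So \eqref{eq:T} and \eqref{eq:source} give $\cT_s(\bar Y)\le(3^{\alpha-\beta}+C\eta)\eta s^{-\beta}$, and $\bar Y$ is a supersolution if $c$ is small.
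\end{proof}

\subsection{A uniform margin}
The next lemma shows that the series $y^{[i]}$ with $i\ge2$ still converge after $m$ is increased by a fixed factor.

\begin{lemma}\label{l:margin}
There is an absolute $\delta\in(0,1/4)$ such that, at every admissible point with $t\le1$,
\[y(e^\delta m,q^{3s/2},t^{3s/2})\le e^\delta Y(s)\qquad(s\ge1).\]
\end{lemma}
\begin{proof}
As $(m,q^s,t^s)$ is admissible, it suffices to treat integers $s$. Let $G(s)$ be the part of $Y(s)$ which is linear in $m$. It is decreasing and log-convex in $s$, and $G(s)=mq^s+\sum_rw_r(t^s)G(rs)/r$. If $\rho=G(3s/2)/G(s)$, then $G(rs)\ge\rho^{2(r-1)}G(s)$. For $\tau s\le1$ this gives $\sum_{r\ge3}\rho^{2(r-1)}/r\le e$, so $\rho\le1-c$. Thus, for small $\delta$, the sequence
\[\bar Y(s)=e^\delta G(3s/2)+Y(s)-G(s)\]
satisfies $\bar Y\le e^\delta Y$, and $\bar Y(s)\le Y(s)$ when $\tau s\le1$.

We claim that $\bar Y$ is a supersolution at $(e^\delta m,q^{3/2},t^{3/2})$. By the equation for $G$, it is enough to show that the sum of the terms with $b\ge2$ in $\cT_s$ does not increase when $(t,Y)$ is replaced by $(t^{3/2},\bar Y)$. This holds termwise when all $\tau sr_i\le1$.

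Let $T_b$ be the sum of the other terms with $b$ factors, before the replacement. In such a term $r=\sum r_i$ satisfies $\tau sr>1$. The formula $w_r(e^{-z})=(1-e^{-(r-2)z})/(e^z-1)$ then gives
\[w_r(t^{3s/2})\le e^{-c(1+\tau s)}w_r(t^s).\]
If $b\ge4$, at least $b-1$ of the $r_i$ can be deleted without changing $\max r_i$, and each such deletion divides $w_r$ by at most $4$. Hence $(b-1)T_b\le4L(s)T_{b-1}$. It follows that $T(z)=\sum_{b\ge2}T_bz^b$ satisfies $zT'\le(3+4L(s)z)T$. By \eqref{eq:L}, $T(e^\delta)\le e^{C\delta(1+\tau s)}T(1)$, and the claim follows if $C\delta\le c$.
\end{proof}

\section{Failure of log-concavity in small lengths}\label{s:fail}
In this section, we prove Theorems~\ref{thm:length} and \ref{thm:degree}.

\subsection{Length log-concavity}
For a finite set $\mathcal S$ of primes, let $\langle r\rangle$ be the largest divisor of $r$ with no prime factor in $\mathcal S$. We use the following case of \cite[Corollary~1]{Eve}.

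\begin{theorem}[Evertse]\label{thm:evertse}
Given $\mathcal S$ and $b$, there is $c>0$ such that $\langle x_0x_1\cdots x_b\rangle\ge c\,x_0^{1/2}$ for all positive integers with $x_0=x_1+\dots+x_b$ and $\gcd(x_1,\dots,x_b)=1$.
\end{theorem}

By \eqref{eq:g}, $g_{JJ'}(t)\succeq g_J(t)g_{J'}(t^J)$, and for $J\ge3$ the exponents in $g_J$ lie in $[1,J-2]$.

\begin{lemma}\label{l:d}
Let $\mathcal R\subset\Z_{\ge3}$ satisfy $\sum_{r\in\mathcal R}(1-2/r)r^{-\beta}>1$. Then some product $d>1$ of elements of $\mathcal R$ has $g_d(1)\ge d^\beta$.
\end{lemma}
\begin{proof}
We may assume that $\mathcal R$ is finite. The sum of $g_d(1)d^{-\beta}$ over the integers $d$ which are products of $M$ elements of $\mathcal R$ grows exponentially in $M$. It has only polynomially many terms.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:length}]
Fix $b>\max(\ell_0,3)$ and let $\eta=1/(8b)$. We will find $n$ for which the ratio of the terms of lengths $b$ and $b-1$ is smaller than the average ratio of later terms.

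\emph{Step 1: choice of $n$.} For a prime $p$, let $r_{(p)}$ be the largest power of $p$ dividing $r$. Define $\alpha_-<\alpha_+<\alpha$ by
\[\sum_{r\ge3,\ p\nmid r}(1-2/r)r^{-\alpha_-}=1=\sum_{r\ge3}(1-2/r)r^{-\alpha_+}r_{(p)}^{-\eta}.\]
As $p\to\infty$ we have $\alpha_\pm\to\alpha$. Put $e_p=\sum_{p\mid r}(1-2/r)r^{-\alpha_-}$. The mean value theorem gives $\alpha-\alpha_-\ge ce_p$ and $\alpha_+-\alpha_-\le Cp^{-\eta}e_p$. So we can fix $p>2b$, $\beta_-<\alpha_-$ and $\beta_+>\max(\alpha_+,5/4)$ with
\[\gamma:=b\beta_+-(b-1)\beta_-<\alpha.\]
By Lemma~\ref{l:d}, choose $d$ prime to $p$ with $g_d(1)\ge d^{\beta_-}$. Let $n=2(b-1)d^h$ with $h\to\infty$. The constants below do not depend on $h$.

\emph{Step 2: an upper bound in length $b$.} Consider the completely multiplicative function $\Omega(r)=r^{\beta_+}r_{(p)}^\eta\langle r\rangle^{-1/4}$. By dominated convergence, we can choose $\mathcal S$ containing the prime factors of $2(b-1)d$ so that $\sum_{r\ge3}(1-2/r)/\Omega(r)<1$.

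Write the series of Frobenius characteristics underlying $\cQ$, at $t=1$, as $\sum_\lambda q_\lambda\mathsf p_\lambda$. Here $q_\lambda\ge0$. Specialize $\mathsf p_s$ to $\xi^2/\Omega(s)$ instead of $mq^s$. For small $\xi>0$, \eqref{eq:T} shows that $\xi/\Omega(s)$ is a supersolution, so the specialized series converges. Therefore, for every $n'$,
\[\cQ^b_{n'}(1)\le C\max_{\lambda_1+\dots+\lambda_b=n'}\Omega(\lambda_1\cdots\lambda_b).\]
Let $n'$ be $n$ or $n/2$, and put $x_0=n'/\gcd(\lambda_1,\dots,\lambda_b)$. As $p\nmid n'$, we have $(\lambda_i)_{(p)}\le x_0$. As $\langle n'\rangle=1$, Theorem~\ref{thm:evertse} gives $\langle\lambda_1\cdots\lambda_b\rangle\ge cx_0^{1/2}$. Thus
\[\Omega(\lambda_1\cdots\lambda_b)\le Cn^{b\beta_+}x_0^{b\eta-1/8}=Cn^{b\beta_+}.\]
By \eqref{eq:PQ}, $(1+t)\cP_n\preceq\cQ_n+\frac t2\cQ_{n/2}^{[2]}$. So $F^b_n(1)\le Cn^{b\beta_+}$ for both choices of $F$.

\emph{Step 3: lower bounds.} By Proposition~\ref{p:lagrange}, $F\succeq\exp(mB)$, where
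\[B=q+\sum_{i\ge2}\sum_{J\ge1}\frac1i\,g_J(t^i)q^{iJ}.\]
We have $g_{d^h}(t)\succeq\prod_{i<h}g_d(t^{d^i})$, and the exponents in this product lie between $d^{h-1}$ and $d^h-d^{h-1}$. Take $b-1$ factors of $B$ with $i=2$ and $J=d^h$. This gives
\[\sum_{k\in I}F^{b-1}_{n,k}\ge cn^{(b-1)\beta_-},\qquad I=[n/d,\,n-n/d].\]
By Step 2, $F^b_{n,k}\le Cn^\gamma F^{b-1}_{n,k}$ for some $k\in I$, and $F^b_n(1)\le Cn^\gamma F^{b-1}_n(1)$.

Next fix $\gamma'\in(\gamma,\alpha)$ and $\ell\ge3$. Taking powers of an integer from Lemma~\ref{l:d}, we find $J\le n/(4d\ell)$ with $g_J(1)\ge c_\ell n^{\gamma'}$. Every monomial of $(g_J(t^2)q^{2J})^{\ell-3}$ has both degrees at most $n/(2d)$. It can be completed to $q^nt^k$ by three monomials of $B$:
\begin{itemize}
\item $q^{12}t^3$ or $q^{12}t^6$, to match the parity of $k$;
\item some $q^{2w+4}t^{2w}$, to match $k$;
\item some $q^r$, to match $n$.
\end{itemize}
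The product of their coefficients is at least $cn^{-2}$. Hence
\[F^\ell_n(1)\ge F^\ell_{n,k}\ge c_\ell\,n^{\gamma'(\ell-3)-2}>0.\]

Suppose that either sequence is log-concave at $b,\dots,\ell_1-1$. Then its term of length $\ell_1$ is $O(n^{b\beta_++\gamma(\ell_1-b)})$. Since $\gamma<\gamma'$, this is impossible for a large fixed $\ell_1$ and all large $h$.
\end{proof}

\subsection{Degree log-concavity}
\begin{proof}[Proof of Theorem~\ref{thm:degree}]
Let $M=e^{10\ell}$ and $q=e^{-\epsilon}$ with $M^{-8}\le\epsilon\le M^{-4}$. Put $A(\epsilon)=\sum_n\cQ_n^\ell(1)e^{-\epsilon n}$. Let $V=\cQ(m,q^2,1)=\sum_rV_rm^r$, so that $V_\ell=A(2\epsilon)$. The series $\log V$ has nonnegative coefficients, and $V_1\ge c/\epsilon$ by \eqref{eq:g}. Hence $rV_r\ge cV_{r-1}/\epsilon$. Together with \eqref{eq:test}, this gives
\begin{equation}\label{eq:A}(c/\ell\epsilon)^\ell\le A(2\epsilon)\le A(\epsilon)\le(C\epsilon^{-3})^\ell,\end{equation}
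where the last bound holds for all $\epsilon\le1$.

Setting $t=-1$ in \eqref{eq:PQ}, we obtain
\[\cQ(m,q,-1)=mq+\sqrt{V+m^2q^2}=mq+\sum_{i\ge0}\binom{1/2}i(mq)^{2i}V^{1/2-i}.\]
The term $i=0$ contributes at least $2^{-\ell}V_\ell$ to the coefficient of $m^\ell$. A term with $i\ge1$ contributes at most $i^\ell V_{\ell-2i}\le(Ce^\ell\ell^2\epsilon^2)^iV_\ell$ in absolute value. Thus
\begin{equation}\label{eq:alt}\sum_n\cQ^\ell_n(-1)q^n\ge2^{-\ell-1}A(2\epsilon).\end{equation}

Suppose that $\{\cQ^\ell_{n,k}\}_k$ is log-concave whenever $M<n\le M^9$. This sequence is symmetric. Its terms are at least $c(n,\ell)/n!\ge1/(n\,\ell!)$ by \eqref{eq:y}, and at most $eA(1/n)\le(Cn^3)^\ell$. So their logarithms are $O(\ell^2)$. By concavity, at least $cn/\ell^2$ terms are within a factor $e$ of the largest. The alternating sum of a nonnegative unimodal sequence is bounded by twice its maximum. Therefore
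\[|\cQ^\ell_n(-1)|\le C\ell^2M^{-1}\cQ^\ell_n(1)\qquad(M<n\le M^9).\]
The other $n$ contribute at most $eA(1/M)+e^{-M/2}A(\epsilon/2)\le A(\epsilon)/M$ to \eqref{eq:alt}. We conclude that $A(\epsilon)\ge e^{9\ell}A(2\epsilon)$. Applying this $50\ell$ times gives $A(M^{-8})\ge e^{450\ell^2}$, whereas \eqref{eq:A} gives $A(M^{-8})\le C^\ell e^{240\ell^2}$.
\end{proof}

\section{Asymptotic behavior and log-concavity}\label{s:asymp}
In this section, we state the asymptotic estimates and deduce Theorem~\ref{thm:main} from them. Their proofs are in \S\ref{s:proofs}.

\subsection{Small degrees}
\begin{corollary}\label{c:small}
For all sufficiently large $n$, the inequalities \textup{(1)} and \textup{(2)} of Theorem~\ref{thm:main} hold whenever $10(k+2)\log n\le\ell\le n$. In this range, $\{F^\ell_{n,k}\}_k$ is ultra log-concave at $k$.
\end{corollary}
\begin{proof}
Theorem~\ref{thm:asymp} applies to all nonzero terms involved, with relative error $O(n^{-3})$. Newton's inequalities for $m(m+1)\cdots(m+n-1)$ give $c(n,\ell)^2\ge(1+1/n)c(n,\ell-1)c(n,\ell+1)$, which proves (2). For $k\ge1$, the ratio of the main terms of the two sides of (1) is
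\[\frac{k+1}{k+2}\Big(\frac{(k+1)^2}{k(k+2)}\Big)^{k+\ell-a}\ge\exp\frac{\ell-3}{(k+1)^2}\ge e^{3/k}.\]
A ratio of $e^{2/k}$ suffices for ultra log-concavity.
\end{proof}

\subsection{A random walk}\label{ss:walk}
We now work along a sequence of parameters with $n\to\infty$, and put $\fl=\log n$. We write $f\lap g$ for $f\le\fl^{O(1)}g$. The exponent may depend on the sequence, but not on the auxiliary constants $A$ and $B$ chosen below. A quantity is \emph{large} if it eventually exceeds every power of $\fl$. It is \emph{negligible} if it is $O(n^{-C})$ for every $C$.

Assume that
\begin{equation}\label{eq:range}\ell\text{ is large},\qquad j:=n-\ell\ge1,\qquad \ell/(20\fl)\le k<n/2.\end{equation}
The coordinates of $\Z^4$ are indexed by $u,m,q,t$, the unit vectors are $e_u,e_m,e_q,e_t$, and $\bx=(0,\ell,n,k)$. Everything below has an \emph{ungraded version} with the same proof: one fixes $t=1$, omits the last coordinate and drops the condition on $k$.

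Given an admissible point with $t\le1$, put $u=Z(1)$, so that $\Phi/u=1$. Evaluating the monomials of $\Phi/u$ at this point defines a probability distribution on their exponents. Let $X$ be a random vector with this distribution. Define $W$ in the same way from $u^aH$, after normalization. We use the dual norms
\[|\bz|^2=\bz_u^2+\bz_m^2+(\bz_q/N)^2+(\bz_t/K)^2,\qquad|\theta|^2=\theta_u^2+\theta_m^2+N^2\theta_q^2+K^2\theta_t^2.\]

\begin{lemma}\label{l:saddle}
The maximum of $m^\ell q^nt^k$ over the admissible points is attained at a point with $t\le1$. At this point:
\begin{enumerate}
\item $\tau=O(\fl^2)$, $u\ge c$, $N\le n^6$ and $mq\gap K^{-\alpha}$;
\item $\EE\exp(|X|/\fl^3)\le2$ and $\EE\exp(|W|/\fl^3)\le2$;
\item $\EE X_q\ge mqN$, and $\bx=S\,\EE X$ for a large number $S\le n^5$.
\end{enumerate}
\end{lemma}

We fix this point. By (2), the event $|X|>\fl^5$ makes a negligible contribution to each moment of $X$, and likewise for $W$. With $W$ and copies $X_1,X_2,\dots$ of $X$ all independent, let
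\[\fa(\bz)=\sum_{s\ge a}\frac{(s-a)!}{s!}\,\PP(W+X_1+\dots+X_s=\bz).\]
For $\bz=(0,\ell',n,k')=\bx+O(1)$, Proposition~\ref{p:lagrange} gives
\begin{equation}\label{eq:green}
\frac{F^{\ell'}_{n,k'}\,m^{\ell'}q^nt^{k'}}{u^aH}=\fa(\bz)+\text{negligible}.
\end{equation}
Indeed, $E_a$ contributes at most $C\PP(W_m=\ell')+C\PP(W_m+X_m=\ell')$. Note also that $\fa(\bz)\le n$, since $X_u+X_q\ge2$.

\subsection{Local estimates}
After passing to a subsequence, we are in one of three cases. In each we use a subgroup $\cL\subset\Z^4$ and an integer $D$.
\begin{enumerate}
\item[(I)] $K$ is large. Here $\cL=\{\bz:D\mid\bz_q\}$, with $1\le D\le K$ to be chosen.
\item[(II)] $K\lap1$ and $Sq$ is large. Here $\cL=\Z^4$ and $D=1$.
\item[(III)] $K\lap1$ and $Sq\lap1$. Here $\cL=\{\bz:\bz_m=\bz_q\}$ and $D=1$. In this case $N=1$, and the $m$-coordinate is omitted from all norms, scalar products and Fourier integrals.
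\end{enumerate}
The characters of $\cL$ are parametrized by the box $\Theta$ in which $|\theta_q|\le\pi/D$ and the other coordinates lie in $[-\pi,\pi]$. Put
\[b=\PP(X\notin\cL),\qquad\cD(\theta)=\EE\big[\,|1-e^{i\theta\cdot X}|^2;\,X\in\cL\big].\]
Let the steps $X_i$ arrive at the times of a Poisson process of rate one. Let $B_T$ be the sum of $W$ and of the steps outside $\cL$ which arrive by time $T$. Put $\kappa(\bz)=\PP(B_S\in\bz+\cL)$.

\begin{proposition}\label{p:lattice}
We have $\EE X_q\gap N$. Let $U=\fl^A$ for a fixed $A$. Then $D$ can be chosen so that, for $\theta\in\Theta$,
\begin{equation}\label{eq:hyp}
S\,\cD(\theta)\ge U\min(1,|\theta|^2),\qquad\EE\big[(\theta\cdot X)^2;\,X\in\cL\big]\ge Ub\,|\theta|^2,
\end{equation}
and $\kappa(\bx+ie_m)\ge n^{-O(1)}$ for $i=0,\pm1$. In case \textup{(III)} we have $j\lap1$ and
\begin{equation}\label{eq:poisson}
\kappa(\bx+ie_m)=\frac{e^{-j}j^{j-i}}{(j-i)!}\big(1+O(\fl^{O(1)}/S)\big).
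\end{equation}
\end{proposition}

\begin{proposition}\label{p:llt}
If the constant $A$ is big enough, there is $\Gamma\ge n^{-O(1)}$ such that, for $\bz\in\{\bx,\bx\pm e_m\}$,
\begin{enumerate}
\item $\fa(\bz)=\Gamma\kappa(\bz)\big(1+O(U^{-1/5})\big)$;
\item $\fa(\bz)^2-\fa(\bz-v)\fa(\bz+v)\ge n^{-O(1)}$ for $v\in\{e_m,e_t\}\cap\cL$.
\end{enumerate}
\end{proposition}

\subsection{Proof of Theorem~\ref{thm:main}}
If no constant $C$ works, one of the three inequalities fails along a sequence on which $n\to\infty$ and $\ell$ is large. Suppose first that it is (1) or (2). By Poincar\'e duality we may assume $k<n/2$. By Corollary~\ref{c:small} we may assume $k\ge\ell/(20\fl)$.

Let $\ell<n$, so that \eqref{eq:range} holds. By \eqref{eq:green}, Proposition~\ref{p:llt}(2) gives (1) in all three cases, and (2) in cases (I) and (II). In case (III), Proposition~\ref{p:llt}(1) and \eqref{eq:poisson} give
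\[\frac{\fa(\bx)^2}{\fa(\bx-e_m)\fa(\bx+e_m)}=\Big(1+\frac1j\Big)\big(1+O(U^{-1/5})\big)\ge1+\frac1{2j}\]
for a suitable $A$, because $j\lap1$. So (2) holds in this case too.

If $\ell=n$, then (2) is trivial. For (1), we use the point associated with $(n,n-1,k)$ and take $\bz=\bx+e_m$. Finally, (3) follows in the same way as (2), from the ungraded version. In every case we reach a contradiction.\qed

\section{Proofs of the asymptotic estimates}\label{s:proofs}
In this section, we prove Theorem~\ref{thm:asymp}, Lemma~\ref{l:saddle} and Propositions~\ref{p:lattice} and \ref{p:llt}.

\subsection{Proof of Theorem~\ref{thm:asymp}}
By log-concavity, there is $M>0$ such that $\ell$ is a mode of the distribution proportional to $c(n,i)M^i$. This is the distribution of a sum of independent Bernoulli variables, with mean $\sum_{i=0}^{n-1}M/(M+i)$. For such a sum, a mode differs from the mean by at most one \cite{Dar}. Hence $M\ge1$ and $\ell-2\le M\log(1+n/M)\le n$. Put
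\[u=1,\quad m=\frac M{k+1},\quad q=\frac n{n+M},\quad\Lambda=-m\log(1-q),\quad t=e^{-\Lambda-1}.\]
Let $\|f\|$ be the sum of the absolute values of the terms of a series $f$ at this point. The series $H_0=e^u(1-q)^{-m}$ has $\|tH_0\|=1$.

For $s\ge2$, the sequence $\bar Y(s)=mq^s+t^{s-1}$ satisfies $\cT_s(\bar Y)\le t^se^{\Lambda+O(t)}\le t^{s-1}$, so it is a supersolution. Thus $\|tH-tH_0\|=O(t)$. Comparing $w_r$ with $t$, and using $\|h_0+h_1+h_2\|=O(\Lambda^2)$, we also get $\|\Phi-tH_0\|=O(\Lambda^2t)$. Since $(k+1)\Lambda^2t=O(1)$, it follows that
\[\|tH\Phi^s-(tH_0)^{s+1}\|=O((s+1)\Lambda^2t)\qquad(0\le s\le k).\]
Similarly, $tE_2$ differs by $O(\Lambda^2t)$ in norm from
\[tE+t^2E\sum_{r\text{ even}}h_r|_{u=0}=tE+\tfrac12t^2(E^2+\cQ^{[2]}),\]
and $\|t^2\cQ^{[2]}\|=O(t)$.

Only the terms $s\le k$ in Proposition~\ref{p:lagrange} contribute to the degree $k$. Therefore, with $\gamma_k=(k+1)^{k-a}/k!$,
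\[\Big|F^\ell_{n,k}-\gamma_k(k+1)^\ell\frac{c(n,\ell)}{n!}\Big|\,m^\ell q^nt^{k+1}=O((k+1)\Lambda^2t).\]
Since $\ell$ is a mode, the main term multiplied by $m^\ell q^nt^{k+1}$ is at least
\[\gamma_ke^{-k-1}\cdot\frac1n\binom{M+n-1}nq^n(1-q)^M\ge c(k+1)^{-5/2}n^{-2},\]
by Stirling's formula. The theorem follows from $\ell-2\le(k+1)\Lambda\le n$.\qed

\subsection{Proof of Lemma~\ref{l:saddle}}
By \eqref{eq:dual} and $k<n/2$, any admissible point with $t>1$ is improved by one with $t<1$. By Lemma~\ref{l:small}, the point $(cn^{-3},e^{-1/n},1)$ is admissible. So we may restrict to admissible points with $t\le1$ and $(mq)^\ell q^jt^k\ge n^{-4\ell}$. At these points, \eqref{eq:L} gives $n^{-4}\le mq\le y\le C(1+\tau)$, and then \eqref{eq:range} gives $\tau=O(\fl^2)$. As $j\ge1$, these points form a compact set by Fatou's lemma. So the maximum is attained.

Replace $(u,m,q,t)$ by $(e^\delta u,e^\delta m,e^{\delta/N}q,t^{1-\delta})$. By Lemma~\ref{l:margin}, the new values satisfy $p_1\le e^{2\delta}Y(1)$ and $p_i\le e^\delta Y(i/2)$ for $i\ge2$. Hence the new values of $H$ and of $\Phi\le H\sum_ip_i$ are at most $Ne^{C(1+\tau)}$.

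Every monomial of $H$ and $\Phi$ has $\deg_t\le\deg_q+\deg_u$, and $1/K\le\tau+1/N$. We deduce that
\begin{equation}\label{eq:mom}u\,\EE e^{c|X|}+\EE e^{c|W|}\le Ne^{C(1+\tau)}.\end{equation}
In particular $\Phi$ is smooth near our point.

If $\Phi\le u$ at some $(u,m,q,t)$, then $(m,q,t)$ is admissible, because the iterates of $\Phi$ starting from $0$ increase to $Z$. So our point maximizes $m^\ell q^nt^k$ subject to $\Phi/u=1$. Lagrange multipliers give $\bx=S\,\EE X$ with $S=\ell/\EE X_m$. From $\EE X_u=0$ we get
\[1=\partial_u\Phi=\sum_rw_{r+1}h_r\le2u+t\big(Y(1)+Y(1)^2\big).\]
As $tY(1)^3\le6u$, this forces $u\ge c$.

Since $i\,\partial\Phi/\partial p_i\succeq\Phi$, we have $\EE X_q\ge\sum_imq^i\ge mqN$. Thus $S\le n^5$. By \eqref{eq:mom},
\[n^{-4}N\le\EE X_q=(n/\ell)\,\EE X_m\le Cn(\log N+\fl^2),\]
so $N\le n^6$. Now (2) follows from \eqref{eq:mom} and Jensen's inequality, and it shows that $S$ is large. Finally, $(2m,q,t)$ is not admissible, so Lemma~\ref{l:small} with $\beta=\alpha+1/\fl$ gives $mq\gap K^{-\alpha}$.\qed

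\subsection{A common divisor of random products}\label{ss:modulus}
Suppose that we are in case (I). Let $R=\fl^B$ with $B\ge10$ fixed, and let $K_1=K/R^3$. Let $r_1,r_2,\dots$ be independent with distribution $\varpi$, and put $\sigma_i=r_1\cdots r_i$. Let $J=\sigma_\nu$ be the first of these products to exceed $K_1$. Here $\|\cdot\|$ denotes the distance to $\Z$.

\begin{lemma}\label{l:modulus}
There is $D\le K$ such that the event
\[\cG=\{D\mid J\text{ and }r_1,\dots,r_\nu\le R\}\]
has the following properties.
\begin{enumerate}
\item $\PP(\cG)\ge1-C\fl R^{-1/3}$.
\item If $\vartheta\in\mathbb R$ has distance more than $1/(RK)$ from $D^{-1}\Z$, then
\[\PP\big(\cG\text{ and }\|\vartheta J\|>R^{-4}\big)>1/R.\]
\end{enumerate}
\end{lemma}
\begin{proof}
Let $h=\lceil\log K\rceil=O(\fl)$ and $\eta=R^{-1/3}$. For $0\le i\le h$, let $J_i$ be the first product $r_{i+1}r_{i+2}\cdots$ to exceed $K_1$. Each $J_i$ is distributed as $J$ and has at most $h$ factors. In particular, $J_0$ and $J_h$ are independent.

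Let $\mathcal E$ be the event that $r_1,\dots,r_{2h}\le R$. Its complement has probability $O(hR^{1-\alpha})=O(\eta\fl)$. Put
\[\mathsf g=\gcd(J_0,\dots,J_h),\qquad f(d)=\PP(\mathcal E\text{ and }d\mid\mathsf g).\]
Then $f(d)=0$ for $d>K$. Choose $D$ to maximize $D^\eta f(D)$. We have $f(D)\ge K^{-\eta}f(1)\ge1-C\eta\fl$, which proves (1). Moreover,
\begin{equation}\label{eq:gap}f(D')\le2^{-\eta}f(D)\le f(D)-\eta/2\quad\text{for every multiple }D'>D\text{ of }D.\end{equation}

Suppose that the probability in (2) is at most $1/R$. Let $\mathcal F$ be the event that $\mathcal E$ holds, $D\mid\mathsf g$, and $\|\vartheta J_i\|\le R^{-4}$ for all $i$. Then $\PP(\mathcal F)\ge f(D)-(h+1)/R$. Define $\rho(J)$ by the conditions $(\vartheta-\rho(J))J\in\Z$ and $-\frac12<\rho(J)J\le\frac12$.

On $\mathcal F$ we have $r_{i+1}J_{i+1}=r'J_i$ for an integer $r'\le R^2$. The integer $r_{i+1}J_{i+1}\rho(J_{i+1})-r'J_i\rho(J_i)$ has absolute value at most $2R^{-2}$, so it vanishes. Hence
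\[\rho(J_0)=\rho(J_1)=\dots=\rho(J_h)\quad\text{on }\mathcal F.\]
The independent variables $\rho(J_0)$ and $\rho(J_h)$ thus agree with probability $1-O(\eta\fl)$. So there is a constant $\rho_0$ with $\PP(\rho(J)\ne\rho_0)=O(\eta\fl)$. Using independence again,
\[\PP\big(\mathcal F\text{ and }\rho(J_0)\ne\rho_0\big)\le\PP\big(\rho(J_0)\ne\rho_0\text{ and }\rho(J_h)\ne\rho_0\big)=O(\eta^2\fl^2)=o(\eta).\]
Therefore, with probability $f(D)-o(\eta)$, the event $\mathcal F$ holds and all $\rho(J_i)$ equal $\rho_0$. On this event $(\vartheta-\rho_0)\mathsf g\in\Z$. So $\vartheta-\rho_0$ is rational, and its denominator $d$ satisfies $f(\mathrm{lcm}(d,D))\ge f(D)-o(\eta)$. By \eqref{eq:gap}, $d\mid D$. Since $|\rho_0|\le R^{-4}/K_1=1/(RK)$, this contradicts the assumption on $\vartheta$.
\end{proof}

\subsection{Proof of Proposition~\ref{p:lattice}}
\emph{Step 1: a branching process.} Let an individual of type $s\in\Z_{\ge1}$ be a leaf with probability $mq^s/Y(s)$. Otherwise, let it have children of types $s\lambda_1,s\lambda_2,\dots$, where the partition $\lambda$ has probability $w_{|\lambda|}(t^s)z_\lambda^{-1}\prod_iY(s\lambda_i)/Y(s)$. By \eqref{eq:y}, the finite trees have total probability one.

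To obtain $X$, start from a root of type $1$ conditioned not to be a leaf, and leave its non-leaf children of type $1$ undeveloped. Then $X_u+1$ is the number of these children, $X_m$ is the number of leaves, and $X_q$ is the sum of the types of the leaves.

An individual of type $s$ has on average $\Psi_i(s)Y(is)/(iY(s))$ children of type $is$, where
\begin{equation}\label{eq:Psi}
\Psi_i(s)=\sum_\lambda w_{|\lambda|+i}(t^s)z_\lambda^{-1}\prod_lY(s\lambda_l)\le Z(s)+\big(w_i(t^s)+2t^s\big)e^{L(s)}.
\end{equation}
Let $\omega$ be the measure on $\Z^4$ given by the monomials of $\log H=\sum_ip_i/i$. Its mass is $L(1)\lap1$, and $W-ae_u$ is compound Poisson with intensity $\omega$.

\smallskip
\emph{Step 2: $b$ and $\kappa$ in cases \textup{(II)} and \textup{(III)}.} In case (II), $b=0$ and $\kappa=1$. In case (III), \eqref{eq:L} and \eqref{eq:Psi} give $\Psi_i(1)\lap i$. So the root has on average $\lap q^{i-1}$ children of type $i$, and $\lap q^3$ non-leaf children of type $2$. The mean number of ordered pairs of its children of type $2$ is $\Psi_4(1)Y(2)^2/(4u)\lap q^2$. Hence
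\[b\lap q,\qquad\PP(X_q-X_m\ge2)\lap q^2,\qquad\PP(W_q\ne W_m)\le\sum_{i\ge2}Y(i)/i\lap q.\]
Since $q\lap1/S$, we get $j=S\,\EE(X_q-X_m)\lap1$. Moreover, $(B_S)_q-(B_S)_m$ is within total variation distance $\lap1/S$ of a Poisson variable with mean $j$. The Poisson probabilities at $j$ and $j\pm1$ are at least $c/\sqrt j$, so \eqref{eq:poisson} follows.

\smallskip
\emph{Step 3: $b$ and $\kappa$ in case \textup{(I)}.} Take $D$ from Lemma~\ref{l:modulus}. Here $q^K,t^K\ge1/e$ and $L(1)=O(1)$. For $1\le r\le D$ we have $\PP(W_q=r)\ge e^{-L(1)}mq^r/r$, so $\kappa\ge n^{-O(1)}$ everywhere.

Fix ratios $r_1,\dots,r_l\ge3$ with product $\sigma$, and let $s\sigma\le K$. The probability that the first $l$ generations below an individual of type $s$ form a single line with these ratios is, up to bounded factors,
\begin{equation}\label{eq:chain}\frac{\sigma^\alpha Y(s\sigma)}{Y(s)}\prod_{i=1}^l\varpi(r_i).\end{equation}
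Let $s\fl^3\le s'\le K$. Under $\varpi$, the first product exceeding $s'/(s\fl^3)$ is at most $s'/s$ with probability $1-O(\fl^{1+3(1-\alpha)})\ge1/2$. Summing \eqref{eq:chain} over these disjoint events gives $s'^\alpha Y(s')\lap s^\alpha Y(s)$. By monotonicity this also holds for $s\le s'\le s\fl^3$. Since $Y(1)=O(1)$ and $Y(K)\ge m/e\gap K^{-\alpha}$, we conclude that
\begin{equation}\label{eq:Y}s^{-\alpha}\lap Y(s)\lap s^{-\alpha}\quad(1\le s\le K),\qquad m\lap K^{-\alpha}.\end{equation}

Call an individual of type $s\le K/R$ \emph{bad} in each of the following four situations.
\begin{enumerate}
\item It is a leaf. By \eqref{eq:Y}, this has probability $\lap R^{-\alpha}$.
\item It has a child of type $is$ with $i>R$. By \eqref{eq:Psi}, this has probability at most $C\sum_{i>R}w_i(t^s)Y(is)/(iY(s))\lap R^{1-\alpha}$. Here we use \eqref{eq:Y} for $is\le K$. For $is>K$ we use $Y(is)\le eq^{is}Y(K)$ and \eqref{eq:source} with $\beta=1$.
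\item We have $s\ge R$ and it has more than one child. As $Z(s)\ge t^s\sum_{r\ge3}Y(rs)/r$, we have $L(s)\le CY(s)$. By \eqref{eq:T}, the probability is then $O(Y(s))\lap R^{-\alpha}$.
\item We have $R\le s\le R^2$ and it starts a single line with ratios at most $R$, whose first product exceeding $K_1$ is not divisible by $D$. By \eqref{eq:chain}, \eqref{eq:Y} and Lemma~\ref{l:modulus}(1), this has probability $\lap R^{-1/3}$.
\end{enumerate}
Suppose that no individual is bad. Then every leaf has an ancestor of type in $[R,R^2]$, which starts a single line continuing beyond the type $K/R$. By (4), $D$ divides the type of the leaf. So $X\in\cL$.

An only child has at least three times the type of its parent. Hence the tree of $X$ has $O(\fl(X_u+X_m+1))$ individuals of type at most $K$, and this number has mean $\lap1$. The conditioning at the root costs a bounded factor, since $u\ge c$. By the branching property and a union bound,
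\begin{equation}\label{eq:b}b\lap R^{-1/3}.\end{equation}

\smallskip
\emph{Step 4: reduction to $\omega$.} Taking $B$ big enough, we have $b=o(1)$ in all cases. Since $w_r\preceq w_{r'}$ for $r\le r'$, and each $p_i$ has positive degree in $(u,m)$, we have $\Phi\log H\preceq(u\partial_u+m\partial_m)\Phi$. In other words,
\[\sum_{\bz'}\omega(\bz')\,\PP(X+\bz'=\bz)\le(\bz_u+\bz_m+1)\,\PP(X=\bz).\]
Multiply by $|1-e^{i\theta\cdot\bz}|^2$ and sum over $\bz\in\cL$. Using
\[|1-e^{i\theta\cdot\bz'}|\le|1-e^{i\theta\cdot(X+\bz')}|+|1-e^{i\theta\cdot X}|,\]
we obtain
\[\Delta(\theta):=\sum_{\bz\in\cL}\omega(\bz)|1-e^{i\theta\cdot\bz}|^2\lap\cD(\theta)+\varepsilon_n\min(1,|\theta|^2)\]
with $\varepsilon_n$ negligible. It therefore suffices to bound $\cD+\Delta$ from below.

As $\omega(e_u)=u\ge c$, we have $\Delta\ge c\theta_u^2$. For the other coordinates we use the following elementary fact. The characteristic function $\chi$ of the uniform distribution on $M\ge2$ consecutive integers satisfies
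\begin{equation}\label{eq:unif}1-|\chi(\phi)|\ge c\min(1,M^2\phi^2)\qquad(|\phi|\le\pi).\end{equation}

\smallskip
\emph{Step 5: cases \textup{(II)} and \textup{(III)}.} Here $mq\gap1$, so $\EE X_q\gap N$.

In case (II), $\omega(0,1,r,0)\ge mq^r/r\gap q/N$ for $1\le r\le N+1$. By \eqref{eq:unif}, $\Delta\gap q\min(1,N^2\theta_q^2)$. The same vectors and the triangle inequality then give $\Delta\gap q\theta_m^2$. In case (III), the vector $(0,1,1,0)$ gives $\Delta\gap\theta_q^2$.

To treat $\theta_t$, we show that $\PP(X_t=1)\ge c$. The terms of $\Phi$ of degree one in $t$ include those of $te^u(1-q)^{-m}$ with $\deg_u\ge3$. So their sum is at least $c\,te^u(1-q)^{-m}$. If $\tau\le1$, this is at least $cu$. If $\tau\ge1$, the same holds, because $u=\Phi\le2tH$ and $\sum_{i\ge2}Z(i)/i\le tu=O(1)$.

The triangle inequality on the event $\{X\in\cL,\ X_t=1,\ |X|\le\fl^5\}$ now bounds $\theta_t^2$ in terms of $\cD$ and the other coordinates. Altogether, $\cD\gap q\min(1,|\theta|^2)$ in case (II), and $\cD\gap\min(1,|\theta|^2)$ in case (III). This gives the first inequality in \eqref{eq:hyp}. The second is trivial in case (II). In case (III) it follows by letting $\theta\to0$, since $b\lap1/S$.

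\smallskip
\emph{Step 6: case \textup{(I)}.} Fix $r_1,\dots,r_\nu$ for which $\cG$ holds, and let $M=\lfloor N/J\rfloor\ge3$. By \eqref{eq:g}, $y^{[r_1]}/r_1$ contains a term with coefficient $1/(Jr)$ and exponent
\[\bz=\Big(0,\ 1,\ Jr,\ J+\sum_{i=2}^\nu\sigma_{i-1}d_i\Big)\in\cL\]
for each choice of $M<r\le2M$ and $1\le d_i\le r_i-2$. These vectors have $|\bz|=O(1)$. So the terms have values comparable to $m/(JM)$, and their total is at least
\[\frac{cm}R\,J^\alpha\prod_i\varpi(r_i)\gap R^{-6}\prod_i\varpi(r_i).\]
Thus $\Delta\gap R^{-6}\,\EE[\,|1-e^{i\theta\cdot\bz}|^2;\cG]$, where the $r_i$ are as in \S\ref{ss:modulus} and, given them, $r$ and the $d_i$ are independent and uniform. We apply \eqref{eq:unif} to one of these variables at a time.

First use $r$. If $|\theta_q|\le1/K$, we get $\Delta\gap R^{-6}\min(1,N^2\theta_q^2)$. If $1/K\le|\theta_q|\le\pi/D$, then Lemma~\ref{l:modulus}(2) with $\vartheta=\theta_q/2\pi$ gives $\Delta\gap R^{-15}$.

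Next suppose that $|\theta_t|<1/R$. Let $M'=\min(1/|\theta_t|,K_1)$, and let $i$ be the first index with $\sigma_{i-1}\ge M'/R$. On $\cG$ we have $\sigma_{i-1}\le M'$ and $2\le i\le\nu$. Also $\PP(r_i\ge4)\ge8/9$. Using $d_i$, we get $\Delta\gap R^{-14}\min(1,K^2\theta_t^2)$. If $|\theta_t|\ge1/R$, we use instead $\PP(X=(2,0,0,1))=tu^2/6\ge c$. Together with $\Delta\ge c\theta_u^2$, it gives $\cD+\Delta\ge cR^{-2}$.

Finally, $\theta_m$ is controlled by the triangle inequality, since $\bz_m=1$ and $|\bz|=O(1)$. Altogether,
\[\cD(\theta)\ge R^{-O(1)}\min(1,|\theta|^2).\]
As $S$ is large, this proves the first inequality in \eqref{eq:hyp}.

Apply the last bound with one fixed value of $B$ and let $\theta\to0$. This gives $\EE(\theta\cdot X)^2\gap|\theta|^2$, a statement which does not involve $D$. In particular $\EE X_q^2\gap N^2$, and hence $\EE X_q\gap N$. For a general $B$, the steps outside $\cL$ contribute $\lap R^{-1/3}|\theta|^2$ to $\EE(\theta\cdot X)^2$, by \eqref{eq:b}. So the second inequality in \eqref{eq:hyp} holds if $B$ is big enough in terms of $A$.\qed

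\subsection{Proof of Proposition~\ref{p:llt}}
Choose $A$ so that all the powers of $\fl$ below, explicit or implied, are at most $U^{1/100}$. We also allow $v=0$, in order to prove (1).

\smallskip
\emph{Step 1: normalization.} Let
\[\mu=\EE X,\qquad\mu'=\EE[X;X\in\cL],\qquad\Sigma=S\,\EE[XX^{\mathsf T};X\in\cL].\]
Write $\hat\bz=\Sigma^{-1/2}\bz$, and let $\|\cdot\|$ now be the Euclidean norm. By \eqref{eq:hyp}, $b\lap1/U$ and
\begin{equation}\label{eq:Sigma}
\theta^{\mathsf T}\Sigma\theta\ge\tfrac12U(1+bS)|\theta|^2,\qquad\|\hat\bz\|^2\le\frac{2|\bz|^2}{U(1+bS)}.
\end{equation}
The Cauchy--Schwarz inequality gives $\|\hat\mu'\|\le S^{-1/2}$. Since $|\mu-\mu'|\le\fl^5b$ up to a negligible term, \eqref{eq:Sigma} then gives $\|\hat\mu\|\le2S^{-1/2}$.

On the other hand, $\|\hat\bz\|\ge|\bz_q|\Sigma_{qq}^{-1/2}\gap|\bz_q|/(N\sqrt S)$. As $\mu_q\gap N$ and $v_q=0$, we get $\|\hat\mu\|\gap S^{-1/2}$ and $\|\hat v-\lambda\hat\mu\|\gap\|\lambda\hat\mu\|$ for all real $\lambda$. Hence
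\begin{equation}\label{eq:angle}\varsigma:=\min_\lambda\|\hat v-\lambda\hat\mu\|\gap\|\hat v\|.\end{equation}

\smallskip
\emph{Step 2: the relevant times.} Let $G_T$ be the sum of the steps in $\cL$ which arrive by time $T$. It is independent of $B_T$. Since $W_u\ge a$ and $X_u\ge-1$, the walk needs at least $a$ steps to reach a point with $\bz_u=0$. Integrating the Poisson weights, we get
\[\fa(\bz)=\int_0^\infty\PP(G_T+B_T=\bz)\,T^{-a}\,dT.\]
Chernoff's bound for the $q$-coordinate shows that this probability is at most $2\exp\big(-\fl^{-O(1)}(T-S)^2/(T+S)\big)$. For $T\le1$, it is also at most $eT^a$ times its value at $T=1$. So, with negligible error, we may restrict the integral to
\[I=\{T:|T-S|\le U^{1/20}\sqrt S\}.\]

\smallskip
\emph{Step 3: the steps in $\cL$.} On $\cL$, the distribution of $G_T$ is the restriction of the smooth real function
\[P_T(\bz)=\frac1{|\Theta|}\int_\Theta\exp\big(T\,\EE[e^{i\theta\cdot X}-1;X\in\cL]-i\theta\cdot\bz\big)\,d\theta.\]
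We claim that there is $c_\Sigma\ge n^{-O(1)}$ such that
\begin{equation}\label{eq:C2}P_T(T\mu'+\Sigma^{1/2}\xi)=c_\Sigma\big(e^{-\|\xi\|^2/2}+O(U^{-1/4})\big),\end{equation}
uniformly in $T\in I$ and $\xi$, and that the same holds for the first two derivatives in $\xi$.

By \eqref{eq:hyp}, the region $|\theta|\ge\fl^{-5}$ contributes negligibly. In the remaining region put $\eta=\Sigma^{1/2}\theta$. There $|\theta\cdot X|\le1$ outside a negligible event, so the integrand has modulus at most $e^{-\|\eta\|^2/4}$. By Taylor's formula and \eqref{eq:Sigma}, its logarithm is
\[-i\eta\cdot\xi-\tfrac12\|\eta\|^2+O\big(U^{-1/4}(\|\eta\|^2+\|\eta\|^3)\big).\]
The region contains the ball $\|\eta\|\le U^{1/4}$. Integrating against monomials in $\eta$ of degree at most two proves the claim.

\smallskip
\emph{Step 4: the steps outside $\cL$.} Let $T\in I$. Call $B_T$ \emph{typical} if $|B_T-T(\mu-\mu')|\le\fl^7\sqrt{1+bS}$. By Bernstein's inequality, this fails with negligible probability. For typical $B_T$ and real $|r|\le1$, the relation $\bx=S\mu$ and \eqref{eq:Sigma} give
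\begin{equation}\label{eq:xi}\Sigma^{-1/2}(\bz+rv-B_T-T\mu')=r\hat v-(T-S)\hat\mu+O(U^{-1/4}),\end{equation}
where the error does not depend on $r$.

At both times $S$ and $T$, the number $i$ of steps outside $\cL$ satisfies $|i-bS|\le2U^{1/20}\sqrt{1+bS}$, except with negligible probability. For such $i$, the ratio of the two Poisson weights is
\[(T/S)^ie^{-b(T-S)}=1+O\big(U^{1/10}\sqrt{b+1/S}\big)=1+O(U^{-1/4}).\]
Given $i$, the distribution of $B_T$ does not depend on $T$. Since $\kappa(\bz)\ge n^{-O(1)}$, the event $\mathcal B_T$ that $B_T$ is typical and lies in $\bz+\cL$ therefore has probability $\kappa(\bz)(1+O(U^{-1/4}))$.

\smallskip
\emph{Step 5: conclusion.} For real $|r|\le1$ define
\[f(r)=\int_I\EE\big[P_T(\bz+rv-B_T);\,\mathcal B_T\big]\,T^{-a}\,dT.\]
As $v\in\cL$, the difference $f(r)-\fa(\bz+rv)$ is negligible for $r=0,\pm1$. Insert \eqref{eq:C2} and \eqref{eq:xi}, and integrate the Gaussian along the direction $\hat\mu$. By Step 1, $U^{1/20}\lap|I|\,\|\hat\mu\|\le4U^{1/20}$. So, with $\Gamma=\sqrt{2\pi}\,c_\Sigma S^{-a}/\|\hat\mu\|$, we obtain
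\[f^{(i)}(r)=\Gamma\kappa(\bz)\Big(\frac{d^i}{dr^i}e^{-\varsigma^2r^2/2}+O\big(U^{-1/5}\|\hat v\|^i\big)\Big)\qquad(i=0,1,2).\]
The case $i=r=0$ is (1).

Now let $v\ne0$. Then $n^{-O(1)}\le\|\hat v\|\le1$, and \eqref{eq:angle} gives
\[(\log f)''=-\varsigma^2+O\big(U^{-1/5}\|\hat v\|^2\big)\le-\varsigma^2/2\quad\text{on }[-1,1].\]
Hence $f(0)^2-f(-1)f(1)\ge f(0)^2(1-e^{-\varsigma^2/2})\ge n^{-O(1)}$, which proves (2).\qed

\end{document}
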